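# Toppling Invariants of the Fixed-Energy Sandpile on an Arbitrary Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The toppling invariants of the deterministic fixed-energy sandpile split each energy surface into dynamically separated sets. On the $L\times L$ torus their moduli have been computed for small sizes, with no apparent law in $L$. We determine the number of independent invariants of every prime-power modulus on every torus $\mathbf Z^2/\Lambda$, whether square, rectangular or twisted. Equivalently, we find all elementary divisors of the sandpile group of any Cayley graph of a finite Abelian group on two generators. At the prime 2 the answer is a closed formula in the number of sites and the numbers of closed diagonals. At an odd prime it is an explicit function of the valuations of certain Laplacian eigenvalues and of two tangency conditions. In particular, a complete set of invariants on the $L\times L$ torus needs, besides the energy, exactly $2L-2$ functionals for odd $L$ and $2L-1$ for even $L$.

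## 1 Introduction

The sandpile of Bak, Tang and Wiesenfeld [1] reaches its critical state through a balance between added grains and losses at the boundary. In the fixed-energy version [2] both mechanisms are removed and the lattice is closed into a torus. With the deterministic parallel rule, the resulting dynamics is strongly non-ergodic [3].

Casartelli, Dall'Asta, Vezzani and Vivo [4] related this behavior to modular conservation laws, adapting the algebraic approach of Dhar, Ruelle, Sen and Verma [5]. They showed that these toppling invariants divide an energy surface into as many "atoms" as the graph has spanning trees. They also computed the invariants on square tori of side up to 24, for moduli below 20000. The multiplicities looked unpredictable, and the algorithm could not guarantee completeness.

Finding these multiplicities amounts to decomposing the sandpile group of the torus. This has been done for some thin families, such as $C_3\times C_n$ [6,7], $C_4\times C_n$ [8] and the square of a cycle [9]. If a prime $p$ does not divide the number of sites, the $p$-part can be read from the eigenvalues [10]. Harmonic functions modulo $p$ are also known to be governed by torsion points of a plane curve [11]. The difficulty lies in the primes dividing the number of sites.

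The closest earlier work concerns open boundaries. Akyar, Delchev, Lupercio, Serrano and Shkolnikov [12] determined the sandpile group of the dissipative rectangle at every prime, and He [13] gave a second proof at the prime 2. We share with [12] the localization at torsion points and the notion of depth. For rectangular periods and odd $p$, the one-variable problem of our Lemma 3 overlaps with those solved in [12] through the $p$-adic logarithm, and we claim no novelty for that overlap.

The torus has a different group, with a zero mode. At the prime 2 it cannot be split into reflection sectors, and a twisted torus generally has no reflections at all. The present work solves the periodic problem for every lattice of periods and every prime. To our knowledge the answer was not known even for square tori. At the prime 2, in place of the Hankel determinants of [12,13], we bound each layer of the group and show that the bounds exhaust its order.

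Section 2 fixes the notation and Section 3 introduces the resonant modes. The two theorems are stated in Sections 4 and 5. Section 6 specializes them to square tori, and Section 7 contains the conclusions. The proofs are in the Appendices.

## 2 The model: tori and their atoms

Let $\Lambda\subset\mathbf Z^2$ be a sublattice of finite index $N$. The torus $\Gamma=\mathbf Z^2/\Lambda$ inherits the nearest-neighbour links of the square lattice, counted with multiplicity. This includes rectangular tori, helical boundary conditions and all connected circulant graphs with two generators.

One time step sends a configuration $Z\in\mathbf Z^\Gamma$ to $Z-\nabla^2U$, where $\nabla^2$ is the Laplacian matrix and $U$ is the indicator of the sites with at least four grains. By [4], a linear functional modulo $K$ is conserved exactly when its coefficients are harmonic modulo $K$. Two configurations lie in the same atom exactly when their difference is in $\nabla^2\mathbf Z^\Gamma$. The atoms of a given energy are therefore labelled by the sandpile group
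$$\mathcal K=\Big\{Z:\sum_i Z(i)=0\Big\}\Big/\nabla^2\mathbf Z^\Gamma .$$
Up to multiples of the energy, the invariants modulo $K$ are the homomorphisms $\mathcal K\to\mathbf Z/K$. The number $Q_{p^\iota}$ of independent invariants of periodicity $p^\iota$ is the multiplicity of $\mathbf Z/p^\iota$ in $\mathcal K$.

Write $x,y$ for the two unit translations, so that lattice vectors become monomials. The Laplacian is multiplication by
$$f(x,y)=4-x-x^{-1}-y-y^{-1}$$
on the group ring, and
$$\mathbf Z[\Gamma]/(f)\cong\mathbf Z\oplus\mathcal K,\qquad |\mathcal K|=\frac1N\prod_{(\xi,\eta)\ne(1,1)}f(\xi,\eta).\tag{1}$$
The product runs over characters of $\Gamma$, each specified by its values $\xi,\eta$ on $x,y$.

The *profile* of a finitely generated module $M$ at $p$ is the sequence $(d_0,d_1,\dots)$ with $d_j=\dim p^jM/p^{j+1}M$. Thus $d_j$ counts the cyclic summands of the $p$-part not killed by $p^j$, together with the free summands. Profiles add under direct sums, and for $\mathcal K$
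$$Q_{p^\iota}=d_{\iota-1}-d_\iota .\tag{2}$$
We write $[d]_s$ for the entry $d$ repeated $s$ times, and omit final zeros.

## 3 Toppling invariants and resonant modes

Fix a prime $p$, with valuation $v$ normalized by $v(p)=1$. Choose a basis $X=x^ay^b$, $Y$ of the monomials such that $\Lambda$ is generated by $X^{n_1}$ and $Y^{n_2}$ with $n_1\mid n_2$. Put
$$k=v(n_1)\le l=v(n_2).$$

Let $W$ be the ring of integers of a finite unramified extension of $\mathbf Q_p$, with residue field $\mathbf F$. We take it large enough to contain the values of all characters of $\Gamma$ of order prime to $p$. For odd $p$ we also require $\mathrm i=\sqrt{-1}\in W$.

A *mode* is a character $\chi=(\xi,\eta)$ of order prime to $p$. Its *depth* is $\delta=v(f(\xi,\eta))$, and it is *resonant* if $\delta>0$. The trivial mode is always resonant. As shown in Appendix A, $\mathcal K\otimes W$ is a direct sum of components $\mathcal K_\chi$, one for each resonant mode. Since $W$ is unramified, the profile of $\mathcal K$ at $p$ is the sum of their profiles.

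## 4 Invariants of odd modulus

Let $p$ be odd. For a nontrivial resonant mode, let $\sigma,\tau\in\mathbf F$ be the residues of $\xi-\xi^{-1}$ and $\eta-\eta^{-1}$. They are not both zero, since otherwise $f(\xi,\eta)$ would be 4 or 8. We attach two integers to each resonant mode.

| mode | $e$ | $r$ |
|---|---|---|
| nontrivial | 2 if $[\sigma:\tau]\in\mathbf P^1(\mathbf F_p)$, otherwise 1 | 2 if $a\tau=b\sigma$, otherwise 1 |
| trivial | 3 if $p\equiv1 \pmod 4$, otherwise 1 | 4 if $p$ divides $a^2+b^2$, otherwise 2 |

**Theorem 1.** *Let $p$ be odd. A nontrivial resonant mode has profile*
$$\big([rp^k]_{l-k},\ \ p^k,\,ep^{k-1},\ \ p^{k-1},\,ep^{k-2},\ \dots,\ p,\,e,\ \ [1]_\delta\big).\tag{3}$$
*The trivial mode has profile*
$$\big([rp^k-1]_{l-k},\ \ 2(p^k-1),\,2ep^{k-1},\ \dots,\ 2(p-1),\,2e\big).\tag{4}$$
*In both formulas the initial block is followed by $k$ pairs, which are absent if $k=0$.*

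The depths cannot be removed from the answer. For the square of the $n$-cycle, $|\mathcal K|=nF_n^2$ with $F_n$ the Fibonacci number [9], so in this case they already encode the factorization of $F_n$.

## 5 Invariants of even modulus

At $p=2$ no such arithmetic input is needed. Let $g_+$ and $g_-$ be the indices in $\Gamma$ of the cyclic subgroups generated by $xy$ and $y/x$. They count the closed diagonals in the two directions. Both are even if the torus is bipartite, and both are odd otherwise. Put
$$w_\pm=\begin{cases}1,& N/g_\pm\text{ odd},\\ v(N/g_\pm)+2,& N/g_\pm\text{ even}.\end{cases}$$
In the bipartite case, let $m\le m'$ be the two numbers $v(g_\pm)-1$, and set
$$h=2^m,\qquad h'=2^{m'},\qquad s=v(N)-m-m'-1\ge0 .$$

**Theorem 2.** *The 2-part of $\mathcal K$ is*
$$\mathcal K_1\oplus\bigoplus_\pm(\mathbf Z/2^{w_\pm})^{\,g_\pm-2^{v(g_\pm)}} .$$
*If the torus is not bipartite, then $\mathcal K_1=\mathbf Z/2^{v(N)}$. If it is bipartite, then $\mathcal K_1=\mathbf Z/2^{v(N)+1}\oplus\mathcal R$, where $\mathcal R$ is as follows.*

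*(a) If $m\ge1$, put $\mu_j=\min(2j,m+2)$. Then*
$$\mathcal R=(\mathbf Z/2^s)^2\oplus(\mathbf Z/2^{s+m+2})^{2(h'-h)}\oplus\bigoplus_{j=1}^{h/2}(\mathbf Z/2^{s+\mu_j})^4\oplus\bigoplus_{j=2}^{h/2}(\mathbf Z/2^{s+m+m'+4-\mu_j})^4 .$$

*(b) If $m=s=0$, then $\mathcal R=(\mathbf Z/2)^{2h'-2}$.*

*(c) If $m=m'=0$ and $s\ge1$, then $\mathcal R=(\mathbf Z/2^s)^2$.*

*(d) If $m=0$ and $m',s\ge1$, then $\mathcal R=(\mathbf Z/2^{s+1})^4\oplus(\mathbf Z/2^{s+2})^{2h'-4}$.*

## 6 Invariants on the square torus

On the $L\times L$ torus, $g_\pm=L$. For odd $L$, Theorem 2 gives the 2-part $(\mathbf Z/2)^{2L-2}$. For $k=v_2(L)\ge1$ we have $m=m'=k-1$ and $s=1$, and the 2-part is
$$(\mathbf Z/2)^2\oplus\bigoplus_{j=1}^{k-1}(\mathbf Z/2^{2j+1})^4\oplus\mathbf Z/2^{2k+1}\oplus(\mathbf Z/2^{k+2})^{2L-4k}.\tag{5}$$

If $L=p^k$ with $p$ odd, the only mode at $p$ is the trivial one. Equations (2) and (4) give, for $1\le j\le k$,
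$$Q_{p^{2j-1}}=2\big((p-e)p^{k-j}-1\big),\qquad Q_{p^{2j}}=2\big((e-1)p^{k-j}+1\big).\tag{6}$$
Here $e=3$ for $p\equiv1\pmod4$ and $e=1$ otherwise.

**Corollary.** *The least number of toppling invariants which, together with the energy, separate all atoms of the $L\times L$ torus is $2L-2$ for odd $L$ and $2L-1$ for even $L$.*

*Proof.* This number is the least number of generators of $\mathcal K$, namely $\max_p d_0$. The stated values are attained at $p=2$. For odd $p$, write $L=p^kL'$ with $p\nmid L'$. A nontrivial resonant mode has $\xi\neq1$, and each $\xi$ admits at most two values of $\eta$. Theorem 1 then gives $d_0\le2(L'-1)p^k+2(p^k-1)=2L-2$. ∎

These formulas reproduce all entries at the prime 2 in Table 1 of [4]. Equation (6) reproduces its entries at $p\mid L$ for $L=3,5,7,9,11,13$. For example, the contrast between $Q_{11^2}=2$ at $L=11$ and $Q_{13^2}=6$ at $L=13$ comes from the residue of $p$ modulo 4.

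One entry of that table needs correction. For $L=12$ and $p=3$, the nontrivial resonant modes are $(-1,\pm\mathrm i)$ and $(\pm\mathrm i,-1)$. Each has profile $(3,2,1)$, and the trivial mode has profile $(4,2)$. Hence
$$(Q_3,Q_9,Q_{27})=(6,6,4),$$
whereas $(6,6,6)$ is printed in the arXiv version of [4].

Equation (1) confirms the correction. The nine eigenvalues above each of these four modes have product $6\cdot33\cdot18^2$, of valuation 6. The trivial mode contributes $8-2=6$. The total is $30=6+2\cdot6+3\cdot4$.

## 7 Conclusions

Theorems 1 and 2 give the periodicities and multiplicities of the toppling invariants on every two-dimensional torus, with no cutoff on the size or the modulus. The irregularity observed in [4] has two sources. One is the factorization of the Laplacian eigenvalues. The other is the effect of the primes dividing the number of sites, which follows the explicit laws above. These results describe the partition into atoms; its refinement into basins of attraction is not addressed here.

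## Appendix A: Local algebra

Write $\Gamma=\Gamma_p\times\Gamma'$, where $\Gamma_p$ is the $p$-part. The idempotents of $\Gamma'$ split $W[\Gamma]$ into copies of the local ring $W[\Gamma_p]$, one for each mode. Thus $W[\Gamma]/(f)$ is the product of the rings
$$M_\chi=A/(X^{p^k}-1,\,Y^{p^l}-1),\qquad A=W[[x-1,y-1]]/\big(f(\xi x,\eta y)\big).$$
This ring is zero unless $\chi$ is resonant. We have $M_\chi=\mathcal K_\chi$ for $\chi\ne1$, and $M_1=W\oplus\mathcal K_1$. The maximal ideal of a local ring is denoted by $\mathfrak m$.

The ring $A$ has no $p$-torsion. Suppose $g\in A$ is a non-zero-divisor modulo $p$ and $\dim A/(p,g)=d<\infty$. Then $A/(g)$ is finitely generated by completeness and has no $p$-torsion, so it is free of rank $d$ over $W$. In all our cases the curve modulo $p$ is a union of smooth branches, and $d$ is the sum of the vanishing orders of $g$ along them.

**Lemma 1.** *Let $B$ be a $W$-algebra, free of rank $d$, and let $z\in B$. The profile of $B/(p^sz)$ is $[d]_s$ followed by the profile of $B/(z)$.*

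*Proof.* The Smith form of multiplication by $p^sz$ is $p^s$ times that of multiplication by $z$. ∎

Put $\Phi(V)=1+V+\dots+V^{p-1}$.

**Lemma 2.** *Let $p$ be odd, let $B$ be a local ring with $p\in\mathfrak m$, and let $V\in1+\mathfrak m$. Then*
$$\Phi(V)\equiv p+(V-1)^{p-1}\pmod{p\mathfrak m}.\tag{7}$$
*If $\Phi(V)\in pB^\times$, in particular if $(V-1)^{p-1}\in p\mathfrak m$, then $V^{p^s}-1\in p^s(V-1)B^\times$ for all $s\ge0$.*

*Proof.* The binomial theorem gives (7). The hypothesis gives the case $s=1$. It also gives $V^p-1\in pB$, so that $(V^p-1)^{p-1}\in p\mathfrak m$. Now iterate. ∎

## Appendix B: Proof of Theorem 1

Throughout this appendix $p$ is odd.

### B.1 A single branch

**Lemma 3.** *Let $R=W[[t]]$, $X=1+t$, $\epsilon\in\{0,1\}$ and $\rho_k=(X^{p^k}-1)/t^\epsilon$. Let $Y\in R$ satisfy $Y-1\equiv ct^e\pmod{(p,t^{e+1})}$ with $c\in\mathbf F^\times$ and $1\le e\le p-1$. If $e=1$, assume $c\notin\mathbf F_p$. If $e=p-1$, assume $(Y(0)-1)/p\not\equiv c\pmod p$. Then the profile of $R/(\rho_k,Y^{p^k}-1)$ is*
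$$(p^k-\epsilon,\ ep^{k-1},\ \dots,\ p-\epsilon,\ e)$$
*followed by the profile of $R/(\rho_0,Y-1)$.*

*Proof.* Let $k\ge1$, and put $U=X^{p^{k-1}}$, $T=U-1$ and $V=Y^{p^{k-1}}$. Then $V-1=uT^e+pw$, where $u$ is a unit with residue $c^{p^{k-1}}$.

*First step.* The ring $R/(\rho_k)$ is free of rank $p^k-\epsilon$. In it $U^p=1$, so $T^p\equiv-pT\pmod{pT^2}$. We claim that in this ring
$$V^p-1=pG\cdot\text{unit},\qquad G=u'T^e+pw',\quad u'\in R^\times .\tag{8}$$
If $e\ge2$, then $e(p-1)\ge p$ and hence $(V-1)^{p-1}\in p\mathfrak m$. By Lemma 2 we can take $G=V-1$. If $e=1$, then
$$V^p-1\equiv puT+u^pT^p\equiv p(u-u^p)T\pmod{(p^2,pT^2)},$$
and $u-u^p$ is a unit because $c\notin\mathbf F_p$. This proves (8). By Lemma 1, the profile starts with $p^k-\epsilon$ and continues with that of $R/(\rho_k,G)$.

*Second step.* The ring $R/(G)$ is free of rank $ep^{k-1}$. In it, (7) gives
$$\Phi(U)\equiv p\,(1-T^{p-1-e}w'/u')\pmod{p\mathfrak m}.$$
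The bracket is a unit if $e<p-1$. If $e=p-1$, then $u'=u$ and $w'(0)=(V(0)-1)/p$. The latter has residue zero for $k\ge2$, and residue different from $c$ for $k=1$. In all cases, therefore,
$$\Phi(U)=p\cdot\text{unit}\quad\text{in }R/(G).\tag{9}$$
Since $\rho_k=\rho_{k-1}\Phi(U)$, Lemma 1 gives the next entry $ep^{k-1}$, followed by the profile of $R/(\rho_{k-1},G)$.

*Third step.* In $R/(\rho_{k-1})$ we have $T=0$ and $V-1=pw$. Hence $V^p-1=p(V-1)\cdot\text{unit}$. This ring has no $p$-torsion, so comparison with (8) gives $(\rho_{k-1},G)=(\rho_{k-1},V-1)$. Induction on $k$ completes the proof. ∎

### B.2 Nontrivial modes

Since $(\sigma,\tau)\ne(0,0)$, the curve is smooth and $A\cong W[[t]]$. Call a primitive monomial $V=x^{a'}y^{b'}$ *tangent* if $a'\tau=b'\sigma$. If $V$ is not tangent, then $V-1$ is a coordinate on $A$.

If $V$ is tangent, then $V-1$ has order exactly 2 modulo $p$. To see this, work modulo $p$ and put $S=\xi+\xi^{-1}$ and $S'=\eta+\eta^{-1}=4-S$. Let $\phi=\dot x/x$ and $\psi=\dot y/y$, where the dot is $d/dt$. Differentiating the equation of the curve twice gives, at $t=0$,
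$$\sigma\phi+\tau\psi=0,\qquad \sigma\dot\phi+\tau\dot\psi=-(S\phi^2+S'\psi^2).$$
Thus $\dot V/V=a'\phi+b'\psi$ vanishes at $t=0$, and its derivative is a nonzero multiple of
$$S\tau^2+S'\sigma^2=(S+S')(SS'-4)=-4(S-2)^2 .$$
This is nonzero, because $S=2$ forces $\xi=\eta=1$.

Lemma 3 therefore applies, with $e=2$, to any basis of monomials whose second member is tangent, once its extra hypothesis is checked for $p=3$.

For $p=3$, a tangent monomial requires $\sigma=\pm\tau$ or $\sigma\tau=0$. The first alternative gives $S=S'=2$ and is excluded. Up to exchanging $x$ and $y$, we thus have $(\xi,\eta)=(-1,\pm\mathrm i)$. With $t=x-1$, the curve is
$$\eta(y-y^{-1})=6+t^2/x .$$
In a tangent monomial $V$, the exponent of $x$ is divisible by 3. Hence $V-1\equiv c(6+t^2)$ modulo $\mathfrak n=(9,3t,t^3)$, with $c$ a unit. The other basis member, minus 1, is congruent to $\pm t$ modulo $(3,t^2)$. Using it as the coordinate changes neither $\mathfrak n$ nor the class of $t^2$. Therefore $(V(0)-1)/3\equiv2c\not\equiv c$, as required.

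We now reduce to $l=k$. Put $q=p^k$. The ring $B=A/(X^q-1)$ is free of rank $rq$.

- If $X$ is not tangent, then $Y^q-1\in pB$.
- If $X$ is tangent, then $\Phi(Y^q)\in pB^\times$. This is (9) at level $k+1$, with $X$ and $Y$ exchanged.

In either case, Lemmas 1 and 2 give the block $[rq]_{l-k}$, followed by the profile of $A/(X^q-1,Y^q-1)$.

This last ideal does not depend on the basis of monomials. If $e=2$, choose a basis whose second member is tangent. If $e=1$, choose $x,y$, for which $c=-\sigma/\tau\notin\mathbf F_p$. Apply Lemma 3 with $\epsilon=0$. The remaining module is $A/(x-1,y-1)=W/p^\delta$, which proves (3).

### B.3 The trivial mode

In the coordinates $\theta=x^{1/2}-x^{-1/2}$ and $\theta'=y^{1/2}-y^{-1/2}$, we have $f=-(\theta^2+\theta'^2)$. The curve has two transversal branches $\theta'=\pm\mathrm i\theta$. With $R=W[[\theta]]$,
$$A=\{(g_1,g_2)\in R^2:\ g_1(0)=g_2(0)\}.$$
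Write $x=\mathcal E(\theta)$. Then $\mathcal E(-\theta)=\mathcal E(\theta)^{-1}$ and $\mathcal E'/\mathcal E=(1+\theta^2/4)^{-1/2}$. Moreover $y=(\Psi,\Psi^{-1})$, where $\Psi=\mathcal E(\mathrm i\theta)$.

On the two branches, the logarithmic derivative of a primitive monomial $V=x^{a'}y^{b'}$ is
$$(a'\pm\mathrm ib')-(a'\mp\mathrm ib')\,\theta^2/8+\cdots .$$
So $V-1$ has order 1 modulo $p$ unless $a'\pm\mathrm ib'\equiv0$. That can happen on at most one branch, and only for $p\equiv1\pmod4$. The order is then exactly 3.

It follows that $B=A/(X^q-1)$ is free of rank $rq$, and that $r\le p-1$. Modulo $p$, the element $(Y^q-1)^r$ has strictly larger order than $X^q-1$ on each branch, so it is a multiple of $X^q-1$. Hence $(Y^q-1)^{p-1}=pz$ in $B$. Evaluation at $x=y=1$ shows that $z\in\mathfrak m$. Lemmas 1 and 2 give the block $[rq]_{l-k}$ for $M_1$, hence $[rq-1]_{l-k}$ for $\mathcal K_1$. We are left with the case $l=k$.

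Put $\omega=\mathcal E(\theta)^q-1$ and $\omega'=\Psi^q-1$. Up to units of $A$, the two relations are $(\omega,\omega)$ and $(\omega',-\omega')$. The group $\mathcal K_1$ is the quotient of $\theta R\times\theta R$ by the ideal they generate. Splitting into symmetric and antisymmetric pairs gives
$$\mathcal K_1\cong\frac{\theta R}{(\omega,\theta\omega')}\oplus\frac{\theta R}{(\omega',\theta\omega)} .$$
The substitution $\theta\mapsto\mathrm i\theta$ exchanges the two summands. Each is therefore isomorphic to $R/(\rho_k,\Psi^q-1)$, with $t=x-1$ and $\epsilon=1$.

If $p\equiv3\pmod4$, apply Lemma 3 to $Y=\Psi$, for which $c=\mathrm i\notin\mathbf F_p$. If $p\equiv1\pmod4$, choose an integer $n\equiv\mathrm i\pmod p$ and apply it to $Y=\Psi x^{-n}$. This choice leaves the ideal unchanged and has $e=3<p-1$. Since $\rho_0=1$, no module remains at the end, and (4) follows. ∎

## Appendix C: Proof of Theorem 2

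Here $p=2$. Put $P=xy$ and $D=y/x$, so that
$$f=4-(1+P)(1+D)/y.\tag{10}$$

### C.1 Nontrivial modes

By (10), a mode is resonant exactly when $\xi\eta=1$ or $\xi=\eta$. Only the trivial mode satisfies both conditions.

Consider a nontrivial mode with $\xi\eta=1$. The second factor in (10) is then a unit of $A$, so $-P\in1+4A^\times$. Modulo 2, the curve is the smooth branch $P=1$, with coordinate $x-1$.

Put $\gamma=v(g_+)$ and $\nu=v(N/g_+)$. The group $\Gamma_2$ is presented by $x^{2^\gamma}=P^c$, for some integer $c$, and $P^{2^\nu}=1$. The quotient of $A$ by the first relation is free of rank $2^\gamma$. In it, $P^{2^\nu}-1$ is $2^{w_+}$ times a unit. Hence $\mathcal K_\chi=(W/2^{w_+})^{2^\gamma}$.

There are $g_+/2^\gamma-1$ such modes. The modes with $\xi=\eta$ are treated in the same way. This accounts for all summands other than $\mathcal K_1$.

### C.2 Reductions for the trivial mode

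The component $\mathcal K_1$ depends only on the quotient torus $\Gamma_2$. We may therefore assume that $N$ is a power of 2 and that $W=\mathbf Z_2$.

If the torus is not bipartite, $\Lambda$ contains a vector $(a,b)$ with $a+b$ odd. Dividing by its odd gcd, we may take it primitive. Then $\Gamma$ has a generator $Y=1+t$ with $x=Y^b$ and $y=Y^{-a}$. Since $a^2+b^2$ is odd, $f$ is $t^2$ times a unit. Hence $M_1=\mathbf Z_2[[t]]/(t^2,Nt)$ and $\mathcal K_1=\mathbf Z/N$.

Now let the torus be bipartite, so that $\langle P,D\rangle$ has index 2. After a reflection, $\langle D\rangle$ has index $2h$ and $\langle P\rangle$ has index $2h'$. Their intersection has order $N/(2hh')=2^s$, and it is generated both by $P^h$ and by $D^{h'}$. Counting indices gives, for some odd $u$,
$$M_1=A/(P^h-D^{uh'},\ D^{2^sh'}-1).$$

Put $\alpha=1+P$ and $\beta=1+D$. In $A$,
$$\alpha\beta=4y,\qquad y^2=1-\alpha-\beta+4y.\tag{11}$$
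Modulo 2 there are two smooth branches, $\alpha=0$ and $\beta=0$. On each of them the other function has order 2. Since $P^h-D^{uh'}\equiv\alpha^h+\text{unit}\cdot\beta^{h'}\pmod 2$, the ring $B=A/(P^h-D^{uh'})$ is free of rank $2(h+h')$.

In $B/2B$ we have $\beta^{2h'}=0$. For $j\ge1$ it follows that $D^{2^jh'}=1+2z_j$, and evaluation at $x=y=1$ gives $z_j\in\mathfrak m$. Therefore
$$D^{2^sh'}-1=2^{s-1}(D^{2h'}-1)\cdot\text{unit}\qquad(s\ge1).$$
Passing from $s=1$ to a general $s\ge1$ thus raises each of the $2(h+h')-1$ finite Smith exponents by $s-1$. It suffices to treat $s\in\{0,1\}$, where we may take $u=1$.

The cases with $m=0$ can now be read from the graph.

- If $s=0$, the graph is a cycle of length $2h'$ with doubled links. Its Laplacian is twice that of the cycle, which gives (b).
- If $s=1$ and $h'=1$, it is a 4-cycle with doubled links. The group is $(\mathbf Z/2)^2\oplus\mathbf Z/8$, which gives (c).
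- If $s=1$ and $h'\ge2$, then $P$ has order 2 and $f=4-(y+y^{-1})(1+P)$. The graph is a cycle of length $2h'$ with each vertex replaced by two twins. The parameters $(m,m',s)=(1,m',0)$ give the same graph, so (d) follows from (a).

### C.3 Bounds on the profile

It remains to prove (a) for $s\in\{0,1\}$. Put
$$\kappa=m+2,\quad\kappa'=m'+2,\quad F=(1-\alpha)^h-1,\quad G=(1-\beta)^{h'}-1 .$$
Then $M_1=A/J$, where $J=(F,G)$ for $s=0$ and $J=(F-G,\,F^2+2F)$ for $s=1$. Let
$$J'=\{z:2^sz\in J\},\qquad M'=A/J'\cong2^sM_1 .$$

**Lemma 4.** *We have $\beta F,\alpha G\in J'$ and $\alpha^h,\beta^{h'}\in J'+2A$.*

*Proof.* This is clear for $s=0$, so let $s=1$. Since $h$ and $h'$ are even, (11) gives $FG=8z$ and $\alpha G=4w$ for some $z,w\in A$. As $A$ has no 2-torsion, $wF=2\alpha z$.

In $M_1$ we have $2F=2G=-FG=-8z$. Thus $F+4z$ and $G+4z$ lie in $J'$, which proves the second claim. Also, in $M_1$,
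$$2\alpha G=-8\alpha z=-4wF=16wz=2z\cdot2\alpha G .$$
Since $1-2z$ is a unit, $2\alpha G=0$. The argument for $\beta F$ is symmetric. ∎

We use two consequences of (11). First, for $i,j\ge1$, the ring $A/(\alpha^i,\beta^j)$ is spanned over $\mathbf Z_2$ by the $2(i+j-1)$ elements
$$\{1,y\}\cdot\{1,\alpha,\dots,\alpha^{i-1},\beta,\dots,\beta^{j-1}\}.\tag{12}$$
Indeed, $\mathfrak m=(2,\alpha,y-1)$, and modulo 2 we have $\alpha\beta=0$ and $(y-1)^2=\alpha+\beta$. So (12) spans modulo 2, and hence spans by completeness.

Second, for $j\ge1$,
$$\beta^jF=\sum_{1\le i\le j}\binom hi(-4y)^i\beta^{j-i}+(4y)^j\sum_{i>j}(-1)^i\binom hi\alpha^{i-j}.\tag{13}$$
For $1\le i\le h$ we have $v\binom hi=m-v(i)$. The coefficient of the $i$-th term of the first sum therefore has valuation
$$m+2i-v(i)\ge\kappa+i-1,\tag{14}$$
with equality for $i=1$. The same formulas hold for $\alpha^jG$, with $\alpha,\beta$ exchanged and with $h',m',\kappa'$ in place of $h,m,\kappa$.

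**Lemma 5.** *The profile of $M'$ satisfies:*

1. *$d_t\le2(h+h'-1)-4\lfloor t/2\rfloor$ for $t<\kappa$;*
2. *$d_t\le2h-2$ for $t\ge\kappa$;*
3. *$d_t\le4n-2$ whenever $n\ge1$ and $t\ge\max(\kappa',\,\kappa+\kappa'-2n-2)$.*

*Proof.* Put $J_t=\{z:2^tz\in J'\}+2A$. These ideals increase with $t$, and $d_t=\dim A/J_t$.

(1) Let $j=\lfloor t/2\rfloor$, so that $2j<\kappa$ and $j<h$. If $j\ge1$, then (13) is divisible by $4^j$, and the quotient is $y^j\alpha^{h-j}$ modulo 2. Hence $\alpha^{h-j}\in J_t$, and likewise $\beta^{h'-j}\in J_t$. For $j=0$ these inclusions are in Lemma 4. Now use (12).

(2) Let $j\ge1$ be the largest integer with $2j<\kappa$. The ideal $J_\kappa$ contains $\alpha^{h-j}$ and $2^{-\kappa}\beta^{j+1}F$. Modulo 2, the latter equals $y\beta^j$ if $\kappa$ is odd. If $\kappa$ is even, it equals $y\beta^j+y^{j+1}\alpha^{h-j-1}$, with $h-j-1\ge1$. In both cases $A/J_\kappa$ is spanned by the set (12) for the pair $(h-j,j)$, which has $2h-2$ elements.

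(3) Let $H\subset M'$ be the $\mathbf Z_2$-span of the $4n-2$ elements (12) for the pair $(n,n)$. The group $M'/H$ is finite, because $M'$ has rank one and $1\in H$. Define the *height* of an element as $\log_2$ of its order in $M'/H$, and let $E$ be the largest height. We show that
$$E\le\max(\kappa',\ \kappa+\kappa'-2n-2).\tag{15}$$
Then $2^tM'\subset H$ for the stated $t$, and the bound on $d_t$ follows.

Let $E_i$ and $E_i'$ be the largest heights in $\alpha^iA$ and $\beta^iA$. These sequences are nonincreasing and eventually zero. By (12), $E=\max(E_n,E'_n)$.

Suppose $E>\kappa'$. For $i\ge n$, call $\alpha^i$ *high* if $E_i>\kappa'$, and call $\beta^i$ *high* if $E_i'>\kappa$. Give these powers the weights $E_i+i$ and $E_i'+i$. Let $C$ be the largest weight of a high power, so that $C\ge E+n$. Choose a high power of weight $C$ with the smallest possible degree $r$. We take it to be $\beta^r$; the other case is identical, using $\alpha^{r+1}G$.

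Multiply (13), with $j=r+1$, by an arbitrary element of $A$. The sum vanishes in $M'$. The term $i=1$ ranges over $2^\kappa\beta^rA$, so we can choose the multiplier to give it height
$$\Delta=C-r-\kappa>0 .$$
Some other term must then have height at least $\Delta$. There are three kinds of terms.

- Let $2\le i\le r+1$. Then $E'_{r+1-i}<C-(r+1-i)$. This follows from the minimality of $r$ if $r+1-i\ge n$, and from $C\ge E+n$ otherwise. By (14), the term has height less than $\Delta$.

- Let $i=r+1+i'$ with $i'\ge1$, where $\alpha^{i'}$ is high or $i'<n$. Then $E_{i'}\le C-i'$, and the coefficient has valuation $2r+\kappa-v(i)$. The height is at most $\max\big(0,\Delta-(i-1)+v(i)\big)$. This is less than $\Delta$, because $i\ge3$.

- In the remaining terms $E_{i'}\le\kappa'$, and the coefficient is divisible by $4^{r+1}$. The height is at most $\max(0,\kappa'-2r-2)$.

Consequently $\Delta\le\kappa'-2r-2$. Since $r\ge n$, we obtain $E\le C-n\le\kappa+\kappa'-2n-2$. This proves (15). ∎

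**Lemma 6.** *The group $\mathcal K_1$ is killed by $2N=2^{s+\kappa+\kappa'-2}$.*

*Proof.* By Lemma 5(3) with $n=1$, at most one cyclic summand of $\mathcal K_1$ has order greater than $2N$. Suppose there is one, of order $2^E$.

We use the standard pairing $\langle Z,Z'\rangle=Z^{\mathsf T}\mathsf G Z'\in\mathbf Q_2/\mathbf Z_2$, where $\mathsf G$ is the pseudoinverse of the Laplacian (see [14]). It is nondegenerate on $\mathcal K_1$. Indeed, if $Z$ pairs integrally with everything, then $\mathsf GZ$ is integral up to a constant, so $Z$ represents zero.

The form $2^{E-1}\langle\cdot,\cdot\rangle$ is therefore nonzero. It factors through the quotient of $\mathcal K_1$ by its $2^{E-1}$-torsion, and this quotient is $\mathbf Z/2$. The dipoles on links generate $\mathcal K_1$, so some dipole $Z$ has $2^{E-1}\langle Z,Z\rangle\ne0$.

For $s\le1$, the lattice $\Lambda$ is invariant under $x\leftrightarrow y$, so all $2N$ links are equivalent. The values $Z^{\mathsf T}\mathsf GZ$ of their dipoles sum to $\operatorname{tr}(\nabla^2\mathsf G)=N-1$, which is Foster's identity [15]. Hence $\langle Z,Z\rangle=(N-1)/(2N)$. This is killed by $2^{E-1}\ge2N$, a contradiction. ∎

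### C.4 The bounds are attained

Let $\mathcal K^*$ be the group claimed for $\mathcal K_1$ in case (a). Counting its summands gives
$$d_{t+s}(\mathcal K^*)=\begin{cases}2(h+h')-3-4\lfloor t/2\rfloor,&0\le t<\kappa,\\ 2h-3,&\kappa\le t<\kappa',\\ 4n-3,&\kappa'\le t<\kappa+\kappa'-2,\\ 0,&t\ge\kappa+\kappa'-2.\end{cases}$$
In the third line, $n$ is the largest integer with $2n<\kappa+\kappa'-t$.

We have $d_{t+s}(\mathcal K_1)=d_t(M')-1$. For $s=1$, the rank of $B$ also gives $d_0(\mathcal K_1)\le2(h+h')-1=d_0(\mathcal K^*)$. Lemmas 5 and 6 therefore yield
$$d_t(\mathcal K_1)\le d_t(\mathcal K^*)\quad\text{for all }t.\tag{16}$$

Summing the exponents of $\mathcal K^*$ gives
$$\log_2|\mathcal K^*|=2h'\kappa+2h\kappa'-3(m+m'+2)+s\,(2h+2h'-1).\tag{17}$$
We compute $|\mathcal K_1|$ from (1) and (10). Each admissible pair of values of $(P,D)$ comes from two characters of $\Gamma$.

For $s=0$, the admissible pairs are those with $P^h=D^{h'}=1$.

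- The $h+h'-1$ pairs with $P=-1$ or $D=-1$ give the eigenvalue 4.
- The pair $P=D=1$ gives the eigenvalues 0 and 8.
- For every other pair, $v(1+P)+v(1+D)<2$, so this sum is the valuation of the eigenvalue.

Since $\sum_{P\ne-1}v(1+P)=m$ and $\sum_{D\ne-1}v(1+D)=m'$, we obtain
$$\log_2|\mathcal K_1|=4(h+h'-1)+2\big((h'-1)m+(h-1)m'-2\big)+3-(m+m'+1).$$
This equals (17) for $s=0$.

For $s=1$ there are $hh'$ further pairs, with $P^h=D^{h'}=-1$. Each gives two eigenvalues of valuation $1/h+1/h'$. As $N$ also doubles, the total increases by $2h+2h'-1$, again in agreement with (17).

The two profiles in (16) thus have the same sum, so they are equal term by term. This proves (a) and completes the proof of Theorem 2. ∎
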